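\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}

\begin{document}

\title{Time-Optimal Doubly Robust Geometric Phase Gates with Smooth Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noncyclic geometric gates with smooth paths are short, but they remain sensitive at first order to qubit-frequency drift and to amplitude deviation of the drive. The shortest known phase gates that cancel both errors last $4\pi/\Omega_m$, where $\Omega_m$ is the peak Rabi frequency, and they require phase jumps. Here, we determine the exact speed limit for this task. We prove that every phase gate that cancels both errors at first order, with arbitrary time-dependent amplitude, phase and detuning, lasts at least $T_*\approx3.718\pi/\Omega_m$, a constant given by complete elliptic integrals. The limit is attained for every rotation angle by one analytic pulse with constant amplitude and constant detuning, whose phase swings like a pendulum. Its dynamical phase vanishes for every input state. The proof of global optimality uses a topological bisection of the control path, and involves no ansatz or numerical search. We also show that a resonant $Z$ gate cannot reach the limit, and that opening the path gives still shorter robust gates for all targets close to the phase gates. The exact limit for general non-diagonal gates remains open.
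\end{abstract}
\maketitle

\section{Introduction}

A useful quantum gate must be fast compared with decoherence, and it must tolerate imperfect calibration. For a driven qubit, the two leading calibration errors are a drift of the qubit frequency and a deviation of the driving amplitude. Cancelling them takes time, so it is important to know how much time is really needed.

Geometric phases \cite{Berry,AA} offer one route to error tolerance. Their noncyclic form \cite{SB} allows short paths, and Ji, Ding, Chen and Xue \cite{Ji} used it to construct gates along latitude lines, with constant detuning and no abrupt change of the controls. Their simulations show smaller errors than for orange-slice and dynamical gates. However, the first-order errors are only reduced, so the infidelity is still quadratic in them.

We call a gate \emph{doubly robust} if both first-order errors vanish. Such gates have been built from composite pulses \cite{Ichikawa,Kukita,Tonchev} and by doubly geometric control \cite{Dong,Xu}. For phase gates, the shortest constructions we know consist of four $\pi$ pulses \cite{Xu,Chernev}. They last $4\pi/\Omega_m$ and have discontinuous phases. Time-optimal robust controls have been studied analytically for one error at a time \cite{ZB,VanDamme,Dridi,Fresse,KukitaD}, and speed limits are known for classes of static additive errors \cite{ZD,Balada}. For the two errors together, optimal times have been estimated by numerical search \cite{Cao}. To our knowledge, no exact minimum time has been proved for any doubly robust gate.

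Here, we solve this problem for all phase gates, in the model of Ref.~\cite{Ji}. The optimum is shorter than $4\pi/\Omega_m$. It also keeps the features sought in that work: it is smooth, purely geometric, and has constant detuning. Elliptic extremals are familiar from the amplitude-only problem \cite{VanDamme,Dridi,Fresse}. The main new step is a proof that one of them is globally optimal under all six robustness constraints. For this we bisect an arbitrary robust path, in the spirit of Horn's proof of Fenchel's theorem \cite{Horn}, and then solve the resulting axially symmetric problem.

\section{Doubly robust geometric gates}

In this section, we express robustness as two conditions on a spherical curve. We then give the optimal pulse and explain why no control is faster. The longer calculations are in the Appendices.

\subsection{Robustness and the geometric phase}

With $\hbar=1$, the Hamiltonian in the rotating frame is
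\begin{equation}\label{H}
\mathcal H(t)=\tfrac12\left[-\Delta(t)\sigma_z+\Omega(t)\sigma_{\phi(t)}\right],
\end{equation}
where $\sigma_\phi=\cos\phi\,\sigma_x+\sin\phi\,\sigma_y$. The controls are measurable, $\Delta$ is integrable, and $0\le\Omega\le\Omega_m$. We use units with $\Omega_m=1$. The errors are static, and act as $\Delta\to\Delta+\delta$ and $\Omega\to(1+\epsilon)\Omega$.

Let $U(t)$ be the ideal propagator. Define orthogonal unit vectors by $\bm z\cdot\bm\sigma=U^\dagger\sigma_zU$ and $\bm e\cdot\bm\sigma=U^\dagger\sigma_\phi U$. Differentiation gives
\begin{equation}\label{frame}
\dot{\bm z}=\Omega\,\bm z\times\bm e,\qquad
\dot{\bm e}=(\dot\phi+\Delta)\,\bm z\times\bm e ,
\end{equation}
the second equation holding when $\phi$ is differentiable. Thus $\bm z(t)$ moves on the unit sphere with speed $\Omega\le1$. When $\Omega=1$, its geodesic curvature is $k_g=\dot\phi+\Delta$.

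To first order, the errors multiply $U(T)$ on the right by $1+\frac i2(\delta\,\bm r+\epsilon\bm V)\cdot\bm\sigma$, where
\begin{equation}\label{rV}
\bm r=\int_0^T\!\bm z\,dt,\quad
\bm V=\int_0^T\!\bm z\times\dot{\bm z}\,dt=-\int_0^T\!\Omega\bm e\,dt .
\end{equation}
The gate is therefore doubly robust exactly when $\bm r=\bm V=0$, as is known from the space-curve formalism \cite{Nelson}. It is a phase gate $R_z(\theta)=e^{-i\theta\sigma_z/2}$, up to sign, exactly when $\bm z(T)=\bm z(0)$.

For constant $\Delta$, an input state with Bloch vector $\bm n$ acquires the dynamical phase
\begin{equation}\label{gd}
\gamma_d=-\int_0^T\langle\mathcal H\rangle dt=\tfrac12\,\bm n\cdot(\Delta\,\bm r+\bm V).
\end{equation}
Hence a doubly robust gate with constant detuning has $\gamma_d=0$ for \emph{every} input, and not just for one pair of dressed states. This extends a known link between amplitude robustness and geometric gates \cite{KB}. For a nontrivial phase gate, all inputs other than $|0\rangle$ and $|1\rangle$ follow noncyclic paths.

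\subsection{Smooth time-optimal phase gates}

Let $K$ and $E$ be the complete elliptic integrals with parameter $m=k^2$. For $0<m<m_c$, where $2E=K$ at $m_c\approx0.826$, define
\begin{equation}\label{par}
\begin{split}
&\nu=\frac{E-(1-m)K}{mK},\qquad \omega=\sqrt{\frac{K}{2E-K}},\\
&b=k\omega^2\sqrt{1-m+m\nu^2},\qquad h_1=k\omega/b,\\
&q=\nu bh_1^2,\qquad p=b-q .
\end{split}
\end{equation}
Choose an axis $\bm v$. Let $\vartheta$ and $\xi$ be the latitude and azimuth about it, and write $h=\sin\vartheta$ and $s=\cos\vartheta$. Consider the curve
\begin{equation}\label{curve}
h=h_1\cn(\omega t),\qquad s^2\dot\xi=bh^2-q .
\end{equation}
Appendix~\ref{A} shows that it has unit speed, that $k_g=-2bh$, and that $s^2\dot\xi$ has zero mean. The height $h$ has period
\begin{equation}
P(m)=4K/\omega=4\sqrt{K(2E-K)} .
\end{equation}
During one period the azimuth advances by
\begin{equation}\label{Phi}
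\Phi(m)=\frac4\omega\int_0^{\pi/2}\!\left[\frac{p}{1-h_1^2\cos^2\!x}-b\right]\!\frac{dx}{\sqrt{1-m\sin^2\!x}} .
\end{equation}
The equation $\Phi(m)=\pi$ has a unique root, $m_*\approx0.2349$.

\medskip
\noindent\textbf{Theorem.} \emph{For every $\theta$, the least duration $T>0$ of a doubly robust gate $\pm R_z(\theta)$ is}
\begin{equation}\label{Tstar}
T_*=8\sqrt{K(2E-K)}\,\Big|_{m=m_*}\approx11.68\approx3.718\pi .
\end{equation}
\emph{It is attained by the following pulse, with $m=m_*$:}
\begin{equation}\label{pulse}
\begin{split}
&\Omega=1,\qquad \Delta=-\theta/T_*,\\
&\phi(t)=\theta t/T_*-2\arcsin[k\sn(\omega t)] .
\end{split}
\end{equation}

Here $k\approx0.485$ and $\omega\approx1.149$. Apart from a linear ramp, the phase performs two oscillations of a pendulum, with amplitude about $58^\circ$.

We first verify the pulse. It has $\dot\phi+\Delta=-2k\omega\cn(\omega t)=-2bh$. A unit-speed spherical curve is determined by its curvature up to a rotation, so $\bm z(t)$ is the curve (\ref{curve}).

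After a time $P/2$, the height changes sign and the azimuth advances by $\Phi/2=\pi/2$. Hence
\begin{equation}\label{S4}
\bm z(t+P/2)=\mathsf S\,\bm z(t),
\end{equation}
where $\mathsf S$ is a quarter turn about $\bm v$ followed by reflection in the equator. Since $\mathsf S^4=1$, the curve closes smoothly at $T_*=2P$. Since $1+\mathsf S+\mathsf S^2+\mathsf S^3=0$, we have $\bm r=0$.

The half turn $\mathsf S^2$ cancels the part of $\bm V$ perpendicular to $\bm v$. The remaining part is $\int s^2\dot\xi\,dt=0$. Finally, both $\bm z$ and $\bm e$ return to their initial values, so $U(T_*)=\pm R_z[\phi(T_*)-\phi(0)]=\pm R_z(\theta)$.

\subsection{The speed limit}

Take any doubly robust phase gate of duration $T$, and extend its curve $\bm z(t)$ periodically. Call an arc of duration $\tau>0$ \emph{balanced} if there is an axis $\bm v$ such that the half turn about $\bm v$ exchanges its endpoints, and
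\begin{equation}\label{bal}
\int h\,dt=0,\qquad \int\bm v\cdot(\bm z\times\dot{\bm z})\,dt=0
\end{equation}
along the arc, where $h=\bm v\cdot\bm z$. The lower bound follows from two lemmas.

\medskip
\noindent\textbf{Lemma 1.} \emph{The curve contains a balanced arc with $\tau\le T/2$.}

\medskip
\noindent\textbf{Lemma 2.} \emph{Every balanced arc of speed at most one has $\tau\ge P(m_*)$.}

\medskip
Together they give $T\ge2P(m_*)=T_*$, which completes the proof of the Theorem. Lemma 1 is proved by a degree argument in Appendix~\ref{B}. Lemma 2 is proved in Appendices~\ref{C} and \ref{D}, by a family of inequalities that become equalities on the curve (\ref{curve}).

\subsection{Resonant and non-diagonal gates}

The constant detuning in Eq.~(\ref{pulse}) is a real resource. Suppose that $\Delta\equiv0$ and $U(T)=e^{-i\Theta\sigma_z/2}$, with $|\Theta|\le2\pi$. Appendix~\ref{E} shows that double robustness then also requires
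\begin{equation}\label{res}
T\ge\sqrt{16\pi^2-\Theta^2}.
\end{equation}
At $\Theta=0$, two opposite $2\pi$ pulses attain this bound. For the $Z$ gate it gives $T\ge\sqrt{15}\,\pi\approx3.873\pi>T_*$. Thus the four-pulse $Z$ gate is within $3.3\%$ of the resonant optimum, and no resonant $Z$ gate can reach $T_*$.

Reference~\cite{Ji} gains time by opening a closed path, and this idea survives the robustness constraints. For a general gate $G$, let $\beta$ be the angle between $\bm z(0)$ and $\bm z(T)$, so that $\cos\beta=\langle0|G^\dagger\sigma_zG|0\rangle$. Appendix~\ref{F} shows that every gate with sufficiently small $\beta$ has a doubly robust analytic pulse, with constant amplitude and detuning, of duration
\begin{equation}\label{open}
T=T_*-(1+bs_1)\beta+O(\beta^2).
\end{equation}
Here $s_1=\sqrt{1-h_1^2}$ and $1+bs_1\approx1.16$. We do not prove a matching lower bound for $\beta>0$.

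\subsection{Gate performance}

For the pulse (\ref{pulse}), the infidelity from systematic errors is $O[(\delta^2+\epsilon^2)^2]$. For weak Markovian decay and dephasing, the leading average infidelity is proportional to $T$ and does not depend on the pulse shape \cite{Abad}. At leading order, our pulse therefore has the least decoherence error of all doubly robust phase gates.

It is $7\%$ shorter than the four-pulse gates \cite{Xu,Chernev}, and it removes their phase jumps. The Theorem shows that no further gain is possible. The numerical optima of Ref.~\cite{Cao}, $4.83\pi$ for $S$ and $5.34\pi$ for $Z$, solve a stricter problem, since they are resonant and also cancel the $\delta\epsilon$ term.

The Phase and $\pi/8$ gates of Ref.~\cite{Ji} are shorter than ours. The Theorem shows that no gate of their duration can cancel both errors, whatever its path. They remain preferable when decoherence dominates, while Eq.~(\ref{pulse}) is the fastest choice when both errors must be cancelled.

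\section{Physical implementation}

In this section, we note what the pulse requires of a driven qubit such as a transmon. For $\Omega_m=2\pi\times20$ MHz, the gate time is $92.9$ ns instead of $100$ ns. The Phase and $\pi/8$ gates need $|\Delta|/2\pi\approx2.7$ and $1.3$ MHz, respectively. In general $|\Delta|<0.27\,\Omega_m$ suffices for $|\theta|\le\pi$.

The amplitude can also be switched on and off smoothly. Take any envelope with period $T/4$ and total area $T_*$, and set $\Delta=-\theta/T$ and
\begin{equation}
\phi(t)=\frac{\theta t}{T}-2\arcsin\!\left[k\sn\!\left(\omega\!\int_0^t\!\Omega\,dt'\right)\right].
\end{equation}
By Eq.~(\ref{frame}), the same curve is traced. The symmetry (\ref{S4}) still holds, with time shift $T/4$, so the gate remains exactly doubly robust. Short ramps bring $T$ arbitrarily close to $T_*$.

Where $z$ rotations are done in software, the relevant case is $\theta=0$. The pulse is then the shortest driven idle cycle that cancels both errors at first order. These statements concern the two-level model (\ref{H}). Leakage to higher levels is not treated here.

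\section{Conclusion}

In summary, we have found the exact minimum time of phase gates that cancel frequency drift and amplitude deviation at first order. One smooth and purely geometric pulse attains it for every rotation angle. Opening its path gives shorter doubly robust gates for all nearby targets. The exact limits for distant targets, such as the Hadamard gate, and for general resonant phase gates remain open.

\appendix

\section{The elliptic curves}\label{A}

The number $\nu$ is the mean of $\cn^2$, so $s^2\dot\xi=b(h^2-\nu h_1^2)$ has zero mean. Equation (\ref{par}) gives $bq=m\nu\omega^2$, $\omega^{-2}=1-2m(1-\nu)$, and
\begin{equation}\label{tq}
\frac q{\sqrt{1-q^2}}=\frac{\nu k}{k'},\qquad k'=\sqrt{1-m}.
\end{equation}
Comparing coefficients of $h^2$ and its powers then shows that
\[
1-h^2-(bh^2-q)^2=\omega^2(h_1^2-h^2)\left(1-m+\frac{mh^2}{h_1^2}\right).
\]
The right side is $\dot h^2$, so the speed is one. Setting $h=h_1$ gives $s_1=q(1-\nu)/\nu>0$.

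The vector $\bm B=\bm z\times\dot{\bm z}$ obeys $\dot{\bm B}=-k_g\dot{\bm z}$ and $\bm v\cdot\bm B=bh^2-q$. Differentiating the latter gives $k_g=-2bh$.

\emph{Monotonicity.} The number $\nu$ is the mean of $\cos^2x$ on $[0,\pi/2]$ with weight $(1-m\sin^2x)^{-1/2}$. It therefore decreases from $1/2$ as $m$ grows. The integral representations also show that $\nu K$ increases and $k'K$ decreases. By Eq.~(\ref{tq}), $q$ increases, and hence so does $s_1$. As $m\to0$, we have $h_1\to1$.

Put $h_0^2=q/b=\nu h_1^2$ and $s_0^2=1-h_0^2$. Then $h_0$ decreases, and $p=qs_0^2/h_0^2$ increases from $0$ to $\infty$. From $\nu\le1/2$ we also get
\begin{equation}\label{basic}
q\le s_1,\quad q\le p,\quad 2h_0^2\le h_1^2\le1-q^2 .
\end{equation}

\emph{A bound on $q$.} We claim that
\begin{equation}\label{q35}
p\le2\ \Longrightarrow\ q\le3/5 .
\end{equation}
The arithmetic-geometric-mean series for $E/K$ \cite{DLMF} gives $E/K\le1-m/2-(1-k')^2/4$, so $\nu\le1/2-m/16$. If $q\ge3/5$, Eq.~(\ref{tq}) gives $m\ge9/13$. Then $\nu<0.457$, $s_1>0.712$ and $h_0^2<0.226$, so $p>2$.

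\emph{The minimum.} Let $\vartheta_j=\arcsin h_j$, and define
\begin{equation}\label{g}
g=\frac{p-bs^2}{s},\quad
\Lambda(m,0)=\pi p+2\int_{-\vartheta_1}^{\vartheta_1}\!\sqrt{1-g^2}\,d\vartheta .
\end{equation}
On the curve (\ref{curve}), $s\dot\xi=g$ and $|\dot\vartheta|=\sqrt{1-g^2}$. Integrating $\dot\vartheta^2+s^2\dot\xi^2=1$ over a period gives $\Lambda(m,0)=P+p(\pi-\Phi)$.

The integrand in Eq.~(\ref{g}) vanishes at the endpoints, which are simple zeros of $1-g^2$. The partial derivatives of the second term with respect to $p$ and $b$ are therefore $-\Phi$ and $\int s^2\dot\xi\,dt=0$. Consequently,
\begin{equation}
\frac{d\Lambda(m,0)}{dm}=(\pi-\Phi)\frac{dp}{dm},\qquad
\frac{dP}{dm}=p\frac{d\Phi}{dm}.
\end{equation}
Now $[K(2E-K)]'=2K'(E-K)+2KE'<0$, where these primes denote derivatives in $m$. So $P$ and $\Phi$ strictly decrease.

To locate the root, expand the square root in Eq.~(\ref{Phi}):
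\[
\Phi=\frac4\omega\Big[p\sum_{j\ge0}\binom{2j}{j}\Big(\frac m4\Big)^jJ_j-bK\Big].
\]
Here $J_0=\pi/(2s_1)$ and $h_1^2J_{j+1}=\int_0^{\pi/2}\sin^{2j}\!x\,dx-s_1^2J_j$. The terms are positive, and each is at most $m$ times the preceding one. Summing them gives
\begin{center}
\begin{tabular}{ccccccc}
\hline
$m$&$\omega$&$b$&$p$&$s_1$&$\Phi$&$P$\\
\hline
0.230&1.1452&0.5709&0.3153&0.2728&3.1765&5.8507\\
0.235&1.1492&0.5797&0.3210&0.2766&3.1408&5.8394\\
0.250&1.1617&0.6066&0.3384&0.2881&3.0348&5.8045\\
\hline
\end{tabular}
\end{center}
Thus the root $m_*$ exists and is unique, and interpolation gives the values in the main text. Writing $\tau_*=P(m_*)$, we have shown that
\begin{equation}\label{min}
\Lambda(m,0)\ge\tau_*\ \text{ for all } m,\qquad \tau_*<5.86 .
\end{equation}

\section{Bisection of a robust path}\label{B}

We prove Lemma 1. Since $U(T)$ is diagonal, we can choose a real $c$ such that $\tilde U(t)=e^{ict\sigma_z}U(t)$ has $\tilde U(T)=1$. Extend $\tilde U$ periodically. For $0<u<T$ and real $\chi$, put
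\[
W=\tilde U^\dagger(t+u)\,e^{i\chi\sigma_z}\,\tilde U(t)=w_0+i\bm w\cdot\bm\sigma .
\]
Conjugation by $W$ rotates $\bm z(t)$ into $\bm z(t+u)$. Let $\bm r_{t,u}$ and $\bm V_{t,u}$ be the integrals (\ref{rV}) taken over $[t,t+u]$, and define
\begin{equation}
\bm F_\chi(t,u)=\left(w_0,\ \frac{\bm w\cdot\bm r_{t,u}}{u(T-u)},\ \bm w\cdot\bm V_{t,u}\right).
\end{equation}

As $u\to0$, this tends to $(\cos\chi,\sin\chi/T,0)$. As $u\to T$, the conditions $\bm r=\bm V=0$ give the limit $(\cos\chi,-\sin\chi/T,0)$. Both limits are uniform, nonzero and independent of $t$. Hence $\bm F_\chi$ is a continuous function on the sphere with colatitude $\pi u/T$ and longitude $2\pi(t+u/2)/T$.

The antipodal map of this sphere is $\iota(t,u)=(t+u,T-u)$, which replaces an arc by its complement. It reverses $\bm r_{t,u}$ and $\bm V_{t,u}$, and it sends $W_\chi$ to $W_{-\chi}^\dagger$. Therefore
\[
\bm F_\chi\circ\iota=\bm F_{-\chi},\qquad \bm F_{\chi+\pi}=-\bm F_\chi .
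\]
In particular, $\bm F_0$ is even and $\bm F_{\pi/2}$ is odd.

Suppose that $\bm F_\chi$ never vanishes. Then $\bm F_\chi/|\bm F_\chi|$ is a homotopy between an even and an odd map of $S^2$ to itself. An even map has degree zero, because $\iota$ has degree $-1$. An odd map has odd degree, by Borsuk's theorem \cite{Hatcher}. This is a contradiction.

So $\bm F_\chi(t,u)=0$ somewhere with $0<u<T$. There $w_0=0$, so $W$ is the half turn about the unit vector $\bm v=\bm w$. The other two components give Eq.~(\ref{bal}). Applying $\iota$ if necessary, we may take $u\le T/2$. This proves Lemma 1.

\section{Duration of a balanced arc}\label{C}

We prove Lemma 2, using one estimate from Appendix~\ref{D}. Let the height of the arc have range $[-H_-,H_+]$. By reflection, assume $H_+\ge H_-$. The endpoints have equal heights, so the arc crosses almost every latitude in its range at least twice.

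\emph{Arcs through a pole.} Suppose $H_+=1$. Then $H_-=\sin\zeta>0$, because $\int h\,dt=0$. Since $|\dot\vartheta|\le1$,
\[
\begin{split}
\tau=\int\Big(1+\frac h{H_-}\Big)dt&\ge2\int_{-\zeta}^{\pi/2}\Big(1+\frac{\sin\vartheta}{H_-}\Big)d\vartheta\\
&=\pi+2\zeta+2\cot\zeta\ge2\pi>\tau_* .
\end{split}
\]

\emph{The basic inequality.} Now let $H_+<1$. The azimuth changes by an odd multiple of $\pi$. After a reflection, $\int\dot\xi\,dt\ge\pi$. We have $H_->0$, since $h\equiv0$ would contradict $\int s^2\dot\xi\,dt=0$.

Take $g$ from Eq.~(\ref{g}), and a number $a\ge0$. Call $(m,a)$ \emph{admissible} if $|g|\le1+ah$ on the range of the arc. Put $w=\sqrt{(1+ah)^2-g^2}$. The Cauchy--Schwarz inequality gives $1+ah\ge w|\dot\vartheta|+gs\dot\xi$. Integrating and using Eq.~(\ref{bal}), we obtain
\begin{equation}\label{cal}
\tau\ge\pi p+2\int_{\rm range}w\,d\vartheta .
\end{equation}

\emph{Turning points.} Restrict to $0\le a\le\sqrt2$ and $m\le m_2$, where $p(m_2)=2$. Then $q\le3/5$ by Eq.~(\ref{q35}).

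For $|h|\le h_0$, write $y=|h|/h_0$. Then $s^2\ge1-y^2/2$ and
\begin{equation}\label{gin}
|g|=\frac{q(1-y^2)}{s}\le q\min\Big\{\sqrt{1-y^2},\ 1-\tfrac34y^2\Big\}.
\end{equation}
By Eq.~(\ref{basic}), $a^2h_0^2+q^2\le1$. The Cauchy--Schwarz inequality then gives $a|h|+|g|\le1$ in this inner region.

For $|h|\ge h_0$, each ratio $g/(1\pm a|h|)$ increases with $|h|$ from $0$ to $\infty$. It reaches $1$ at a unique, simple turning point $|h|=h_\pm(m,a)$. These points depend continuously on $(m,a)$ and satisfy $h_0<h_-\le h_1\le h_+$. Thus $(m,a)$ is admissible whenever $H_\pm\le h_\pm$.

Let $\Lambda(m,a)$ be the right side of Eq.~(\ref{cal}) for the range $[-h_-,h_+]$. Appendix~\ref{D} proves that
\begin{equation}\label{mono}
\Lambda(m,a)\ge\Lambda(m,0).
\end{equation}

\emph{Choice of parameters.} If $H_+\le h_1(m_2)$, then $(m_2,0)$ is admissible and $\tau\ge\pi p=2\pi$.

Otherwise, start at the value of $m$ with $h_1(m)=H_+$, and take $a=0$. Increase $m$, and choose $a(m)\ge0$ continuously by $g(H_+)=1+aH_+$. This keeps $h_+=H_+$. Initially $h_-\ge H_-$. Stop when one of three events first occurs. At that moment $(m,a)$ is still admissible.

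(i) If $h_-=H_-$, then $\tau\ge\Lambda(m,a)\ge\tau_*$ by Eqs.~(\ref{mono}) and (\ref{min}).

(ii) If $m=m_2$, then $\tau\ge\pi p=2\pi$.

(iii) If $a=\sqrt2$, we keep only the northern part of Eq.~(\ref{cal}). Put $L=1+\sqrt2h$ and $\hat L=1+\sqrt2$, and define
\[
\ell(L,g)=L-\sqrt{\max(L^2-g^2,0)} .
\]
This function is homogeneous of degree one and nondecreasing in $|g|$. We have
\begin{equation}\label{north}
\tau\ge\pi p+\pi+2\sqrt2-2\int_0^{\pi/2}\ell(L,g)\,d\vartheta .
\end{equation}
We compare with the elementary integral
\[
\int_0^{\pi/2}\ell(\hat L,p/s)\,d\vartheta=\pi p/2,\qquad p\le\hat L .
\]

For $h\ge h_0$, we have $0\le g\le ph^2/s\le(p/s)L/\hat L$. Hence $\ell(L,g)\le\ell(\hat L,p/s)$ there.

For $h\le h_0$, we have $\ell(L,g)\le g^2/1.8$, while $\ell(\hat L,p/s)\ge q^2/(2\hat L)$. Use Eq.~(\ref{gin}) and $d\vartheta=h_0\,dy/s$. Chebyshev's integral inequality gives $\int_0^{\vartheta_0}g^2d\vartheta\le\frac{49}{80}q^2\vartheta_0$. Since $\vartheta_0\le\pi/4$, the integral in Eq.~(\ref{north}) exceeds $\pi p/2$ by at most
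\[
\left(\frac{49}{144}-\frac1{2\hat L}\right)\frac9{25}\,\frac\pi4<0.038 .
\]
Therefore $\tau>\pi+2\sqrt2-0.076>5.89>\tau_*$.

All cases give $\tau\ge\tau_*$, which proves Lemma 2.

\section{Unequal excursions cost time}\label{D}

We prove Eq.~(\ref{mono}) for $a\le\sqrt2$ and $q\le3/5$. We split the integral defining $\Lambda$ at $|h|=h_0$. The outer part increases with $a$, and we show that this gain exceeds the loss in the inner part.

\emph{Outer gain.} Use the variable $u=h^2$, with $u_j=h_j^2$ and $u_\pm=h_\pm^2$. Define
\[
Y_\pm(u)=\frac{b(u-u_0)}{1\pm a\sqrt u},\qquad X_\pm=\sqrt{1-u-Y_\pm^2}.
\]
Let $\mathcal G(a)$ be the outer part of $\Lambda$. The integrand vanishes at the turning points, so
\begin{equation}
\mathcal G'(a)=\int_{u_0}^{u_+}\frac{du}{X_+}-\int_{u_0}^{u_-}\frac{du}{X_-}.
\end{equation}

Put $d=u_+-u_-$. On their respective intervals, differentiation gives $0\le Y_+'\le b\le Y_-'$. Hence both factors of
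\[
D(u)=[Y_-(u)-Y_+(u+d)]\,[Y_-(u)+Y_+(u+d)]
\]
increase on $[u_0,u_-]$, and the second is nonnegative. Since $D(u_-)=d\ge0$, it follows that $D\le d$. This says that $X_+(u+d)\le X_-(u)$. Therefore
\begin{equation}
\mathcal G'(a)\ge\int_{u_0}^{u_0+d}\frac{du}{X_+}\ge\frac d{s_0}.
\end{equation}

To bound $d$, write $s_-=\sqrt{1-u_-}$. Subtract the turning-point equation $b(u_--u_0)=s_-(1-ah_-)$ from $b(u_1-u_0)=s_1$. The result is
\[
(u_1-u_-)\Big(b+\frac1{s_1+s_-}\Big)=as_-h_- .
\]
We have $d\ge u_1-u_-$, $b=q/h_0^2$ and $s_1+s_-\ge2q$. By concavity of $\sqrt{u(1-u)}$ and Eq.~(\ref{basic}),
\[
s_-h_-\ge\min(s_1h_1,s_0h_0)\ge qh_0\mu,
\]
where $\mu=\min(\sqrt2,s_0/q)$. Also $2q^2+h_0^2\le(1+3q^2)/2$. Integrating over $a$ gives
\begin{equation}\label{gain}
\mathcal G(a)-\mathcal G(0)\ge2a^2q^2h_0^3\,\frac{\mu}{(1+3q^2)s_0}.
\end{equation}

\emph{Inner loss.} The loss is $\mathcal L=2\int_0^{\vartheta_0}\eta\,d\vartheta$. With $x=ah$ and $\gamma=|g|$, its integrand is
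\[
\eta=2\sqrt{1-\gamma^2}-\sum_\pm\sqrt{(1\pm x)^2-\gamma^2},
\]
where $0\le x\le1-\gamma$. Expanding in $\gamma$ gives
\[
\eta=\sum_{j\ge1}c_j\gamma^{2j}\left[(1+x)^{1-2j}+(1-x)^{1-2j}-2\right]
\]
with all $c_j>0$. In each bracket, the coefficients of $x^2,x^4,\dots$ are positive and nondecreasing. Hence $(1-x^2)\eta/x^2$ increases with $x$.

At $x=1-\gamma$, we have $\eta=2\sqrt{1-\gamma}(\sqrt{1+\gamma}-1)\le\gamma\sqrt{1-\gamma}$. It follows that
\[
\eta\le\frac{\gamma^2x^2F(\gamma)}{1-x^2},\qquad F(\gamma)=\frac{2-\gamma}{(1-\gamma)^{3/2}} .
\]
Since $x\le y$, this yields
\[
\mathcal L\le2a^2q^2h_0^3\int_0^1y^2(1-y^2)F(\gamma)s^{-3}\,dy .
\]

The function $F$ is convex and increasing, with $F(0)=2$. Convexity and Eq.~(\ref{gin}) give
\[
\begin{split}
F(\gamma)&\le F(q)-\tfrac34[F(q)-2]y^2,\\
s^{-3}&\le1+(s_0^{-3}-1)y^2 .
\end{split}
\]
The first bound decreases with $y$ and the second increases. The weight $y^2(1-y^2)$ has mass $2/15$, and the mean of $y^2$ under it is $3/7$. Chebyshev's integral inequality therefore gives
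\begin{equation}\label{loss}
\mathcal L\le2a^2q^2h_0^3\cdot\frac2{15}\cdot\frac{19F(q)+18}{28}\cdot\frac{4+3s_0^{-3}}7 .
\end{equation}

\emph{Comparison.} The ratio of the bounds (\ref{loss}) and (\ref{gain}) is
\[
R=\frac{2(1+3q^2)}{15\mu}\cdot\frac{19F(q)+18}{28}\cdot\frac{4s_0+3s_0^{-2}}7 .
\]
It decreases with $s_0\le1$, so by Eq.~(\ref{basic}) we may set $s_0^2=(1+q^2)/2$. It then increases with $q$, because $(1+3q^2)s_0$, $(1+3q^2)s_0^{-2}$, $F(q)$ and $1/\mu$ are all nondecreasing.

At $q=3/5$ we have $s_0^2=0.68$, $\mu>1.374$ and $F(q)<5.534$. Thus
\[
R<0.2019\times4.399\times1.102<0.98 .
\]
The gain exceeds the loss, which proves Eq.~(\ref{mono}).

\section{Resonant phase gates}\label{E}

Let $\Delta\equiv0$. For a normalized state $|\psi\rangle$, put $f(t)=\langle0|U(t)|\psi\rangle$. The Schr\"odinger equation gives
\[
|\dot f|^2\le\tfrac14(1-|f|^2),\qquad
\mathrm{Re}(i\bar f\dot f)=\tfrac12\langle\mathcal H\rangle .
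\]
The condition $\bm r=0$ makes the time average of $|f|^2$ equal to $1/2$. The condition $\bm V=0$ makes the time average of $\langle\mathcal H\rangle$ vanish.

Since $f(T)=e^{-i\Theta/2}f(0)$, we can expand $f=\sum_jf_je^{-i\lambda_jt}$, with $\lambda_j=(\Theta/2+2\pi j)/T$. Then
\[
\sum|f_j|^2=\tfrac12,\quad\sum\lambda_j|f_j|^2=0,\quad\sum\lambda_j^2|f_j|^2\le\tfrac18 .
\]
The coefficient $f_0$ is linear in $|\psi\rangle\in\mathbb C^2$, so we can choose the state to make $f_0=0$. It follows that
\[
0\le\sum_j(\lambda_j-\lambda_1)(\lambda_j-\lambda_{-1})|f_j|^2\le\tfrac18+\tfrac12\lambda_1\lambda_{-1}.
\]
This is Eq.~(\ref{res}).

\section{Opening the path}\label{F}

We vary the optimal curve (\ref{curve}), which starts and ends at $h=h_1$. For open regular curves we take $\bm r=\int\bm z\,|d\bm z|$. A normal displacement $f(t)\bm B$ that vanishes at both ends produces
\[
\delta\bm r=\int f\,\bm C\,dt,\qquad \delta\bm V=-2\int f\,\bm z\,dt,
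\]
where $\bm C=\bm B+2bh\bm z$.

We first show that these variations span $\mathbb R^6$. Otherwise $\bm\alpha\cdot\bm C=\bm c\cdot\bm z$ for all $t$, with constant vectors that are not both zero. A time shift by $P/2$ sends $\bm z$ to $\mathsf S\bm z$ and $\bm C$ to $-\mathsf S\bm C$. Shifting twice separates the relation into axial and transverse parts.

The axial part reads $\alpha_v(3bh^2-q)=c_vh$, so $\alpha_v=c_v=0$. Square the transverse part and add its shift by $P/2$. This gives $|\bm\alpha||\bm C_\perp|=|\bm c||\bm z_\perp|$. However, $|\bm C_\perp|/|\bm z_\perp|$ equals $\sqrt{1-q^2}<1$ at $h=0$, and it equals $h_1(1-2bs_1)/s_1>2$ at $h=h_1$. Hence $\bm\alpha=\bm c=0$, a contradiction.

By density, six analytic displacements already span $\mathbb R^6$. Add one more analytic displacement that fixes the initial point and moves the final point along $-\dot{\bm z}(T_*)$. The implicit function theorem then gives a family of analytic regular curves with $\bm r=\bm V=0$ and endpoint distance $\beta$, for all small $\beta\ge0$.

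Let $l$ denote the length. Because $k_g=-2bh$, the first variation of $l+b\,\bm v\cdot\bm V$ has only the boundary term
\[
(\dot{\bm z}+b\,\bm v\times\bm z)\cdot\delta\bm z\,\big|_{t=T_*}.
\]
At that point $\bm v\times\bm z=s_1\dot{\bm z}$. Since $\bm V$ stays zero, $l=T_*-(1+bs_1)\beta+O(\beta^2)$.

Parametrize each curve by arc length, and take $\Omega=1$ and $\phi=\phi_0-\Delta t+\int_0^t k_g\,dt'$. The constants $\phi_0$ and $\Delta$ multiply the gate by arbitrary $z$ rotations on both sides, and they preserve $\bm r=\bm V=0$. By the Euler decomposition, every gate with the given $\beta$ is obtained. This proves Eq.~(\ref{open}).

\end{document}
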